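\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\RC}{\mathcal{RC}}

\title{The ladder crystal without locked boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berg proved that James's regularization map is an isomorphism from the ladder
crystal to the Misra--Miwa model of the crystal $B(\Lambda_0)$ of
$\widehat{\mathfrak{sl}_\ell}$. We give a short proof. An insertion rule for
words produces, in each regularization class, a partition which is lowest on
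every ladder at once. Comparing two such partitions then shows that they are
preserved by the ladder operators. The descriptions of the nodes by dominance
and by hook lengths follow from the same rule.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of Berg's theorem \cite{B}
relating his ladder crystal $ladd_\ell$ to the Misra--Miwa crystal $reg_\ell$.
We prove the following statements, all due to Berg, who credits the third to a
suggestion of Fayers.

\begin{itemize}
\item Regularization is a crystal isomorphism $ladd_\ell\to reg_\ell$.
\item Each regularization class has a smallest partition in dominance order,
and these partitions are exactly the nodes of $ladd_\ell$.
\item A partition is a node of $ladd_\ell$ exactly when none of its boxes has
hook length equal to $\ell$ times its arm length.
\end{itemize}

\subsection{Background and Earlier Proofs}

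Fix $\ell\geq3$ and put $m=\ell-1$. A \emph{position} is a pair $(r,c)$ of
positive integers, drawn in row $r$ and column $c$, with row $1$ on top. We
identify a partition $\lambda$ with its set of boxes and write $\lambda'_c$ for
the length of column $c$. We call $\lambda$ \emph{$\ell$-regular} if
$\lambda'_c-\lambda'_{c+1}\leq m$ for all $c$, that is, if it does not have
$\ell$ equal positive parts. For $\lambda,\mu\vdash n$, the dominance relation
$\lambda\leq\mu$ holds exactly when
$\lambda'_1+\dots+\lambda'_d\geq\mu'_1+\dots+\mu'_d$ for all $d$.

\subsubsection{Ladders}

For an integer $k$, \emph{ladder $k$} is the set of positions $(r,c)$ with
\[
(r-1)+m(c-1)=k .
\]
It has one position in each column $c$ with $m(c-1)\leq k$, and its lower
positions lie further left. The \emph{residue} of $(r,c)$ is $c-r$ modulo
$\ell$, so all of ladder $k$ has residue $-k$. The horizontal and vertical
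neighbors of a position on ladder $k$ lie on ladders $k\pm m$ and $k\pm1$, and
so never on ladder $k$.

\subsubsection{Regularization}

Write $\lambda\sim\mu$ if $\lambda$ and $\mu$ have equally many boxes on each
ladder. The equivalence class $\RC(\lambda)$ is the \emph{regularization class}
of $\lambda$.

\begin{theorem}[James \cite{J}]\label{james}
The class $\RC(\lambda)$ contains exactly one $\ell$-regular partition
$\R\lambda$. It is obtained by sliding the boxes of $\lambda$ as far up their
ladders as possible.
\end{theorem}

\subsubsection{Earlier proofs}

Two steps account for most of the length of \cite{B}. The first constructs the
smallest partition of a class by means of locked boxes. The second is a case
analysis showing that the ladder operators preserve these partitions. Fayers
\cite{F1} placed $ladd_\ell$ in an infinite family of models of $B(\Lambda_0)$,
using a local characterization of highest weight crystals. He later extended
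Berg's isomorphism to that family \cite[Theorem~3.1]{F2}. There the first step
is supplied by a theorem of Millan Berdasco \cite{MB}, based on an abacus
algorithm, and the second by \cite[Proposition~6.1]{F1}.

We treat only Berg's crystal, and replace both steps. The first becomes one
induction on words (Proposition~\ref{insert}). It gives more than minimality in
dominance order, namely minimality on each ladder separately. With this
stronger property, the second step comes from a pair of opposite inequalities
(Proposition~\ref{squeeze}). To our knowledge this route is new.

Several ingredients are not new. The existence of a partition which is extreme
on every ladder is known, for more general gradings, from the work of Evain
\cite[Theorem~19]{E} and of Maclagan and Smith \cite[\S3]{MS} on Hilbert
schemes. Our column words are a form of the labeled boundary paths of Loehr and
Warrington \cite{LW}. They also resemble the permissible fillings attached to
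Hessenberg varieties, which are likewise built by inserting letters in order of
size \cite{Mb}. Lemmas~\ref{plusabove}, \ref{signature} and \ref{invariant}, and
their use in Corollary~\ref{commute}, follow Berg \cite[\S\S5--6]{B}; a similar
cancellation appears in Tingley \cite{T}. We prove everything that we need from
this list. The only results we quote are Theorems~\ref{james} and~\ref{mm},
which are also the starting point of \cite{B}.

\subsection{Outline of this paper}

Sections~\ref{classical} and~\ref{ladder} define the two crystals.
Section~\ref{dereg} constructs the lowest partition of a class.
Section~\ref{rules} puts the two signatures in a common form, and
Section~\ref{iso} proves the isomorphism. Section~\ref{hooks}, which the
isomorphism does not need, gives the hook length criterion.

\section{The Classical Crystal $reg_\ell$}\label{classical}

\subsection{The signature rule}

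A position is \emph{addable} or \emph{removable} for $\lambda$ if adding it to
$\lambda$, or removing it from $\lambda$, gives another partition. Fix a residue
$i$. Mark the addable positions of residue $i$ with $+$ and the removable ones
with $-$. Reading the marks from bottom left to top right gives the
\emph{$i$-signature}. Canceling adjacent pairs $-+$ for as long as possible gives
the \emph{reduced} signature; the order of cancellation does not affect which
signs survive.

The operator $\widetilde f_i$ adds the position of the last surviving $+$, and
$\widetilde e_i$ removes the position of the first surviving $-$. The result is
$0$ if there is no such sign. The numbers of surviving $+$ and $-$ signs are
$\varphi_i(\lambda)$ and $\varepsilon_i(\lambda)$. The weight of $\lambda$ is
$\Lambda_0-\sum_{x\in\lambda}\alpha_{\mathrm{res}(x)}$.

\begin{theorem}[Misra and Miwa \cite{MM}; conventions as in \cite{Kl}]\label{mm}
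With these definitions the $\ell$-regular partitions form a crystal $reg_\ell$
isomorphic to $B(\Lambda_0)$. In particular, $\widetilde e_i$ and
$\widetilde f_i$ map $reg_\ell$ into $reg_\ell\cup\{0\}$, the equations
$\widetilde f_i\lambda=\mu$ and $\widetilde e_i\mu=\lambda$ are equivalent for
$\lambda,\mu\in reg_\ell$, and every node is reached from $\emptyset$ by
operators $\widetilde f_i$.
\end{theorem}

\section{The Ladder Crystal $ladd_\ell$}\label{ladder}

\subsection{The ladder signature rule}

The \emph{ladder $i$-signature} has the same marks in a different order: the
ladders are taken by increasing $k$, and each is read downward. Applying the
rules above to this word defines $\widehat f_i$, $\widehat e_i$,
$\widehat\varphi_i$ and $\widehat\varepsilon_i$. The nodes of $ladd_\ell$ are the
partitions reached from $\emptyset$ by operators $\widehat f_i$. Weights are
defined as before.

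\section{Deregularization by Insertion}\label{dereg}

Let $L_{k,d}(\lambda)$ be the number of boxes of $\lambda$ on ladder $k$ in the
first $d$ columns. For fixed $k$, these numbers determine the boxes of $\lambda$
on ladder $k$. We call $\lambda$ \emph{lowest} if
\[
L_{k,d}(\lambda)\geq L_{k,d}(\mu)
\qquad\text{for all $\mu\sim\lambda$ and all $k,d$.}
\]
In this section we find a lowest partition in every class.

\subsection{Column words}

For $c\geq1$, the first empty position of column $c$ lies on ladder
\[
w_c(\lambda)=\lambda'_c+m(c-1).
\]
Column $c$ has a box on ladder $k$ exactly when $m(c-1)\leq k<w_c(\lambda)$.
Hence
\begin{equation}\label{count}
L_{k,d}(\lambda)=\#\{c\leq d: w_c(\lambda)>k\}-\#\{c\leq d: m(c-1)>k\},
\end{equation}
and the last term does not depend on $\lambda$.

\begin{definition}
The \emph{column word} of $\lambda\vdash n$ is
$w(\lambda)=w_1(\lambda)\cdots w_{n+2}(\lambda)$. A nonempty word $w$ of integers
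is \emph{admissible} if its last letter is larger than all the others and
consecutive letters satisfy $w_{c+1}\leq w_c+m$.
\end{definition}

\begin{lemma}\label{words}
The map $\mu\mapsto w(\mu)$ is a bijection from $\RC(\lambda)$ to the set of
admissible rearrangements of $w(\lambda)$.
\end{lemma}

\begin{proof}
Let $\lambda\vdash n$. The column word of a partition of $n$ is admissible,
because column lengths weakly decrease, the last letter is $m(n+1)$, and the
other letters are at most $mn$. Conversely, if $u$ is an admissible rearrangement
of $w(\lambda)$, then the numbers $u_c-m(c-1)$ weakly decrease to $0$. So they
are the column lengths of a unique partition. Finally, by \eqref{count} with
$d=n+2$, a partition $\mu$ with at most $n+2$ columns is equivalent to $\lambda$
exactly when $w_1(\mu)\cdots w_{n+2}(\mu)$ and $w(\lambda)$ have equally many
letters greater than $k$ for every $k$. This says that the two words are
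rearrangements of each other.
\end{proof}

\subsection{Finding the lowest partition in a class}

\begin{definition}
For an admissible word $w$, build a word $s(w)$ as follows. Start with the
largest letter of $w$. Insert the other letters in weakly decreasing order,
placing each letter $v$ immediately before the last letter which is at most
$v+m$.
\end{definition}

Note that $s(w)$ depends only on the multiset of letters of $w$. Let $N_{k,d}(w)$
be the number of letters greater than $k$ among the first $d$ letters of $w$.

\begin{proposition}\label{insert}
If $w$ is admissible, then $s(w)$ is well defined and admissible, and
$N_{k,d}(s(w))\geq N_{k,d}(w)$ for all $k$ and all $d\geq0$.
\end{proposition}

\begin{proof}
We use induction on the length, the case of one letter being trivial. Let $v=w_q$
be a smallest letter of $w$; it is not the last letter. Deleting it leaves an
admissible word $\bar w$, since $w_{q+1}\leq v+m\leq w_{q-1}+m$ if $q>1$.

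The words $s(\bar w)$ and $\bar w$ have the same letters. So by the inductive
inequality for $k=v+m$ and $d=q-1$, the word $s(\bar w)$ has at least as many
letters $\leq v+m$ from place $q$ onward as $\bar w$ has. One such letter of
$\bar w$ is $\bar w_q=w_{q+1}$. Hence $v$ can be inserted into $s(\bar w)$, and
it lands in a place $p\geq q$. The resulting word $s(w)$ is admissible, because
$v$ is a smallest letter and is followed by a letter $\leq v+m$.

If $k<v$, then every letter exceeds $k$ and the two counts are equal. If
$k\geq v$, then $v$ is not counted, so
\[
N_{k,d}(s(w))=N_{k,\,d-[p\leq d]}(s(\bar w))
\geq N_{k,\,d-[q\leq d]}(s(\bar w))
\geq N_{k,\,d-[q\leq d]}(\bar w)=N_{k,d}(w).
\]
Here $[P]$ is $1$ if $P$ holds and $0$ otherwise.
\end{proof}

\begin{theorem}\label{lowest}
The class $\RC(\lambda)$ contains exactly one lowest partition $\Sm\lambda$. Its
column word is $s(w(\lambda))$, and it is the smallest partition of the class in
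dominance order.
\end{theorem}

\begin{proof}
By Lemma~\ref{words} and Proposition~\ref{insert}, the word $s(w(\mu))$ is the
same for all $\mu\sim\lambda$, and is the column word of a partition
$\Sm\lambda\sim\lambda$. This partition is lowest by Proposition~\ref{insert} and
\eqref{count}. Two lowest partitions in one class have the same numbers
$L_{k,d}$, so they are equal. Summing
$L_{k,d}(\Sm\lambda)\geq L_{k,d}(\mu)$ over $k$ gives $\Sm\lambda\leq\mu$.
\end{proof}

\begin{example}\label{ex}
Let $\ell=3$. The column word of $(4,3,1)$ is $3,4,6,7,8,10,\dots,18$. The letters
$8,10,\dots,18$ stay in increasing order, and the last four insertions give
\[
\mathbf{7}\,8\cdots,\qquad 7\,\mathbf{6}\,8\cdots,\qquad
7\,\mathbf{4}\,6\,8\cdots,\qquad 7\,\mathbf{3}\,4\,6\,8\cdots.
\]
Subtracting $0,2,4,\dots$ leaves the column lengths $7,1,0,\dots$. Thus
$\Sm(4,3,1)=(2,1^6)$.
\end{example}

\section{A Common Form for the Two Crystal Rules}\label{rules}

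\subsection{Two lemmas on signatures}

\begin{lemma}\label{plusabove}
On any one ladder, every addable position of a lowest partition lies above every
removable box.
\end{lemma}

\begin{proof}
Otherwise, move a removable box down its ladder $k$ to an addable position, say
in column $d$. The two positions are not neighbors, so the result is a partition.
It lies in the same class and has a larger $L_{k,d}$, a contradiction.
\end{proof}

From now on we label each sign by its ladder, writing $+_k$ or $-_k$. Let $a_k$
and $b_k$ be the numbers of addable and removable positions of $\lambda$ on
ladder $k$. Define the finite word
\[
W_i(\lambda)=\prod_{k\equiv-i\ (\mathrm{mod}\ \ell)}(+_k)^{a_k}(-_k)^{b_k},
\]
where the integers $k$ are taken in increasing order.

\begin{lemma}\label{signature}
If $\lambda$ is lowest, its ladder $i$-signature is $W_i(\lambda)$. If $\lambda$
is $\ell$-regular, its $i$-signature is $W_i(\lambda)$.
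\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{plusabove}. For the second, each column holds at
most one sign of residue $i$, and the $i$-signature reads the columns from left
to right. A sign $+_k$ lies in a column with $w_c(\lambda)=k$, and a sign $-_k$
in a column with $w_c(\lambda)=k+1$. Being $\ell$-regular means that
$w_c(\lambda)$ weakly increases with $c$. Since $k<k+1<k+\ell$, the signs appear
in the stated order.
\end{proof}

\section{Regularization is a Crystal Isomorphism}\label{iso}

\subsection{An invariant of the class}

\begin{lemma}\label{invariant}
The reduction of $W_i(\lambda)$, with its labels, depends only on
$\RC(\lambda)$.
\end{lemma}

\begin{proof}
Write $w_c=w_c(\lambda)$ and let $t_k=\#\{c\geq1:w_c=k\}$. These numbers depend
only on the class, by Lemma~\ref{words} and because $w_c=m(c-1)$ beyond the end
of the column word.

Column $1$ always has an addable position. Column $c+1$ lacks one exactly when
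$w_{c+1}=w_c+m$, which is also exactly when column $c$ lacks a removable box.
So $t_k-a_k$ and $t_{k-m}-b_{k-\ell}$ both count the indices $c$ with
$(w_c,w_{c+1})=(k-m,k)$. Therefore
\[
a_k-b_{k-\ell}=t_k-t_{k-m}.
\]
Now regroup $W_i(\lambda)$ into the factors
$(-_{k-\ell})^{b_{k-\ell}}(+_k)^{a_k}$ and cancel inside each factor first. What
is left of a factor is determined by $a_k-b_{k-\ell}$, and hence by the class.
\end{proof}

We set $\R0=\Sm0=0$.

\begin{corollary}\label{commute}
If $\lambda$ is lowest, then
\[
\R\widehat f_i\lambda=\widetilde f_i\R\lambda,\quad
\R\widehat e_i\lambda=\widetilde e_i\R\lambda,\quad
\widehat\varphi_i(\lambda)=\varphi_i(\R\lambda),\quad
\widehat\varepsilon_i(\lambda)=\varepsilon_i(\R\lambda).
\]
\end{corollary}

\begin{proof}
By Lemmas~\ref{signature} and~\ref{invariant}, the reduced ladder $i$-signature of
$\lambda$ and the reduced $i$-signature of $\R\lambda$ are the same labeled word.
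This gives the last two equations. It also shows that $\widehat f_i\lambda$ and
$\widetilde f_i\R\lambda$ are both $0$, or arise by adding boxes on the same
ladder. In the latter case they are equivalent and the second is $\ell$-regular,
which gives the first equation. The same argument applies to removing a box.
\end{proof}

\subsection{The isomorphism}

It remains to see that the ladder operators keep a partition lowest.

\begin{proposition}\label{squeeze}
Let $\lambda$ and $\mu$ be lowest partitions with
$\widetilde f_i\R\lambda=\R\mu$. Then $\widehat f_i\lambda=\mu$ and
$\widehat e_i\mu=\lambda$.
\end{proposition}

\begin{proof}
We also have $\widetilde e_i\R\mu=\R\lambda$. So Corollary~\ref{commute} gives
positions $x$ and $y$ with
\[
\widehat f_i\lambda=\lambda\cup x\sim\mu,\qquad
\widehat e_i\mu=\mu\setminus y\sim\lambda .
\]
Both lie on the one ladder $k$ on which $\mu$ has more boxes than $\lambda$. Since
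$\lambda$ and $\mu$ are lowest, for $j\neq k$ and all $d$ we have
\[
L_{j,d}(\lambda)\geq L_{j,d}(\mu\setminus y)=L_{j,d}(\mu)
\geq L_{j,d}(\lambda\cup x)=L_{j,d}(\lambda).
\]
Thus $\lambda$ and $\mu$ agree outside ladder $k$.

In particular, they agree at the neighbors of any position where they differ.
Such a position is therefore removable for one of them and addable for the other.
Choose $z\in\mu\setminus\lambda$. A box of $\lambda\setminus\mu$ would lie below
$z$ by Lemma~\ref{plusabove} for $\lambda$, and above $z$ by the same lemma for
$\mu$. So there is no such box, and $\mu=\lambda\cup z$.

Since $\lambda\cup z$ is lowest and is equivalent to $\lambda\cup x$, the position
$z$ is weakly below $x$. On the other hand, the signs $+_k$ are consecutive in
the ladder signature $W_i(\lambda)$, and a $+$ directly after a surviving $+$
also survives. So $x$, the last surviving $+$, is the bottom addable position of
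$\lambda$ on ladder $k$. Hence $z=x$. In the same way, $z$ is weakly above $y$
because $\mu\setminus z$ is lowest, while $y$, the first surviving $-$ of
$W_i(\mu)$, is the top removable box of $\mu$ on ladder $k$. Hence $z=y$.
\end{proof}

\begin{theorem}\label{main}
The nodes of $ladd_\ell$ are exactly the lowest partitions, that is, the smallest
partitions of the regularization classes in dominance order. The operators
$\widehat e_i$ and $\widehat f_i$ map $ladd_\ell$ into $ladd_\ell\cup\{0\}$, and
$\R:ladd_\ell\to reg_\ell$ is a crystal isomorphism with inverse $\Sm$. In
particular, $ladd_\ell\cong B(\Lambda_0)$.
\end{theorem}

\begin{proof}
By Theorems~\ref{james} and~\ref{lowest}, $\R$ and $\Sm$ are inverse bijections
between the lowest partitions and the $\ell$-regular ones. For $\ell$-regular
$\nu$ we have
\[
\widehat f_i\Sm\nu=\Sm\widetilde f_i\nu,\qquad
\widehat e_i\Sm\nu=\Sm\widetilde e_i\nu .
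\]
Each equation holds by Corollary~\ref{commute} if its right side is $0$, and by
Proposition~\ref{squeeze} otherwise. Since $\Sm\emptyset=\emptyset$ and the
$\widetilde f_i$ generate $reg_\ell$ from $\emptyset$, it follows that
$ladd_\ell=\Sm(reg_\ell)$, and that $\widehat e_i$ and $\widehat f_i$ send nodes
to nodes or to $0$. By Corollary~\ref{commute}, $\R$ respects the operators and
the functions $\varphi_i$ and $\varepsilon_i$. It preserves weights because the
residue is constant on each ladder.
\end{proof}

\begin{example}
Let $\ell=3$ and $\lambda=(2,1^6)$, so that $\R\lambda=(4,3,1)$ as in
Example~\ref{ex}. The ladder $1$-signature of $\lambda$ is $(-_2)$. The
$1$-signature of $\R\lambda$ is $(-_2)(-_5)(+_8)$, which reduces to $(-_2)$. We
get $\widehat e_1\lambda=(1^7)$ and
$\widetilde e_1\R\lambda=(4,3)=\R(1^7)$.
\end{example}

\section{Recognizing the Nodes of $ladd_\ell$}\label{hooks}

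\subsection{The hook length criterion}

A box $(r,c)$ of $\lambda$ has arm length $\mathrm{arm}(r,c)=\lambda_r-c$ and hook
length $h^\lambda_{(r,c)}=(\lambda_r-c)+(\lambda'_c-r)+1$. Call places $c<d<e$ of
a word $w$ a \emph{bad triple} if $w_c<w_d$ and $w_e\leq w_c+m$.

\begin{lemma}\label{triples}
An admissible word $w$ equals $s(w)$ if and only if it has no bad triple.
\end{lemma}

\begin{proof}
Consider one insertion in the construction of $s(w)$. The new letter $v$ is a
smallest letter, the next letter $u$ is at most $v+m$, and all later letters
exceed $v+m$. So $v$ is neither first nor second in a bad triple. If it is third,
then replacing it by $u$ gives a bad triple which was present before the
insertion. By induction, $s(w)$ has no bad triple.

Conversely, let $w$ have at least two letters and no bad triple. Let $v=w_q$ be
the last occurrence of its smallest letter. Deleting it leaves an admissible word
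$\bar w$ with no bad triple, so $\bar w=s(\bar w)$ by induction. We have
$v<w_{q+1}\leq v+m$. As no triple $q<q+1<e$ is bad, all letters after $w_{q+1}$
exceed $v+m$. Thus $v$ stands where the insertion rule puts it, and $w=s(w)$.
\end{proof}

\begin{theorem}
The nodes of $ladd_\ell$ are the partitions $\lambda$ in which every box
satisfies $h^\lambda_{(r,c)}\neq\ell\cdot\mathrm{arm}(r,c)$.
\end{theorem}

\begin{proof}
Let $w=w(\lambda)$. By Theorems~\ref{lowest} and~\ref{main} and
Lemma~\ref{triples}, $\lambda$ fails to be a node exactly when $w$ has a bad
triple $c<d<e$. We may require $e=d+1$: replace $d$ by the largest $d'<e$ with
$w_{d'}>w_c$, and then $e$ by $d'+1$.

For $c<d$, put $r=\lambda'_c+1-m(d-c)$. The conditions $w_c<w_d$ and
$w_{d+1}\leq w_c+m$ say that $\lambda'_{d+1}<r\leq\lambda'_d$, that is, that $r$
is a row of length $d$. So $w$ has a bad triple exactly when some box $(r,c)$ with
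$c<\lambda_r$ satisfies $\lambda'_c-r+1=m(\lambda_r-c)$. Adding $\lambda_r-c$ to
both sides turns this into $h^\lambda_{(r,c)}=\ell\cdot\mathrm{arm}(r,c)$, an
equation which itself forces $c<\lambda_r$.
\end{proof}

\begin{thebibliography}{MM}

\bibitem[B]{B} C.~Berg, \emph{The ladder crystal}, Electron. J. Combin.
\textbf{17} (2010), R97; arXiv:0901.3565.

\bibitem[E]{E} L.~Evain, \emph{Irreducible components of the equivariant punctual
Hilbert schemes}, Adv. Math. \textbf{185} (2004), 328--346; arXiv:math/0106218.

\bibitem[F1]{F1} M.~Fayers, \emph{Partition models for the crystal of the basic
$U_q(\widehat{\mathfrak{sl}}_n)$-module}, J. Algebraic Combin. \textbf{32}
(2010), 339--370; arXiv:0906.4129.

\bibitem[F2]{F2} M.~Fayers, \emph{Crystals, regularisation and the Mullineux
map}, J. Comb. Algebra \textbf{6} (2022), 315--352; arXiv:2105.06302.

\bibitem[J]{J} G.~D.~James, \emph{On the decomposition matrices of the symmetric
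groups II}, J. Algebra \textbf{43} (1976), 45--54.

\bibitem[Kl]{Kl} A.~Kleshchev, \emph{Linear and Projective Representations of
Symmetric Groups}, Cambridge University Press, 2005.

\bibitem[LW]{LW} N.~A.~Loehr and G.~S.~Warrington, \emph{A continuous family of
partition statistics equidistributed with length}, J. Combin. Theory Ser. A
\textbf{116} (2009), 379--403.

\bibitem[MS]{MS} D.~Maclagan and G.~G.~Smith, \emph{Smooth and irreducible
multigraded Hilbert schemes}, Adv. Math. \textbf{223} (2010), 1608--1631;
arXiv:0811.3594.

\bibitem[Mb]{Mb} A.~Mbirika, \emph{A Hessenberg generalization of the
Garsia--Procesi basis for the cohomology ring of Springer varieties}, Electron.
J. Combin. \textbf{17} (2010), R153.

\bibitem[MB]{MB} D.~Millan Berdasco, \emph{Generalised regularisation maps on
partitions}, arXiv:2105.05550.

\bibitem[MM]{MM} K.~Misra and T.~Miwa, \emph{Crystal base for the basic
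representation of $U_q(\widehat{\mathfrak{sl}}(n))$}, Comm. Math. Phys.
\textbf{134} (1990), 79--88.

\bibitem[T]{T} P.~Tingley, \emph{Monomial crystals and partition crystals}, SIGMA
\textbf{6} (2010), 035; arXiv:0909.2242.

\end{thebibliography}

\end{document}
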